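\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Ch}{Ch}

\title{Extremal structures for hereditary properties need only half the arity}
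\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terry showed that the speed of a hereditary property in a finite relational language is governed by its extremal templates, and asked whether these templates are always simple. We determine how simple they can be chosen. If the language has arity $r$, there is always an extremal limit of rank at most $\lfloor r/2\rfloor$. Thus there are asymptotically extremal templates which, up to any fixed error, are determined by a bounded coloring of the $\lfloor r/2\rfloor$-tuples. This applies to every Tur\'an problem for $r$-uniform hypergraphs, and for each $r\geq 4$ we give a finite forbidden family for which $\lfloor r/2\rfloor$ cannot be lowered. In particular, quasirandom constructions are never needed in arity three, but can be unavoidable in arity four. We deduce that in arity at most three a unique extremal limit implies a stability theorem, and we show that this fails in arity four. Finally, we disprove Terry's conjecture that a $0$-$1$ law implies a stability theorem, and answer her three questions on extremal templates in the negative.
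\end{abstract}

\section{Introduction}

Counting problems for hereditary classes are usually solved by reducing them to extremal problems. This paper asks how complicated the solutions of those extremal problems have to be, and gives a sharp answer in every arity.

\subsection{Background}

For graphs the picture is simple. The speed of a hereditary graph property is determined, to first order in the exponent, by a partition of the vertices into finitely many parts \cite{Ale,BT}. Likewise, near-extremal graphs for a Tur\'an problem are close to Tur\'an graphs \cite{Sim}.

Terry \cite{Ter} extended the reduction from counting to extremal problems to every finite relational language; see also \cite{FOU}. If the maximum arity is $r$, a \emph{template} offers a set of choices on each $r$-set. Terry proved that a hereditary property $\calH$ has $\ex(n,\calH)2^{o(n^r)}$ members on $[n]$, where $\ex(n,\calH)$ is the largest number of structures generated by a template that generates only members of $\calH$. She also proved that a stability theorem for templates describes almost all members of $\calH$. Every hypergraph Tur\'an problem is a special case of this extremal problem.

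These theorems are informative only to the extent that extremal templates can be understood, and the known hypergraph constructions are of quite different kinds. Many are blow-ups. Some are geometric, such as the triples of points on a circle whose convex hull contains the center \cite{FF}. Others place a random object on the pairs, such as the cyclic triangles of a random tournament \cite{EH}, or the $2\times2$ submatrices of a sign matrix with product $-1$ in Giraud's construction \cite{Gir}. The randomness is sometimes dispensable: the circle and the random tournament both give density $1/4$ with at most two edges on any four vertices.

Terry closed her paper by asking whether extremal templates are always simple, in three senses. Do they satisfy a $0$-$1$ law? Do they omit long instances of the order property? Do they have bounded VC-dimension? She also conjectured that a fast-growing hereditary property with a $0$-$1$ law has a stability theorem. These are Questions 1--3 and Conjecture 1 in the arXiv version of \cite{Ter}.

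\subsection{Summary of Results}

We measure complexity by the \emph{rank} of a limit, in the sense of Coregliano and Razborov \cite{CR}. A limit has rank at most $j$ if it can be generated from independent random variables attached to sets of at most $j$ vertices. Blow-ups and the circle construction have rank one, and the random tournament construction has rank two. Precise statements appear in Section \ref{main}.

\medskip
\noindent\textbf{Theorem \ref{half}} (informal). \emph{Every hereditary property of arity $r$ has an extremal limit of rank at most $\lfloor r/2\rfloor$. Such limits are dense among all extremal limits.}
\medskip

In finite terms, there are asymptotically extremal templates which are determined, up to error $\epsilon$, by a coloring of the $\lfloor r/2\rfloor$-tuples with a number of colors depending on $\epsilon$ but not on $n$. Approximations of this kind are what regularity lemmas provide for relations of bounded higher-arity VC-dimension \cite{CT}. For a Tur\'an problem it is easy to come arbitrarily close to the optimum with blow-ups. The point is that a single object of low rank attains it.

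\medskip
\noindent\textbf{Theorem \ref{sharp}} (informal). \emph{For every $r\geq4$ there is a finite family of $r$-uniform hypergraphs all of whose extremal limits have rank at least $\lfloor r/2\rfloor$.}
\medskip

The change from rank one to rank two has a consequence for stability.

\medskip
\noindent\textbf{Theorem \ref{stab}} (informal). \emph{In arity at most three, a unique extremal limit implies a stability theorem. In arity four it does not.}
\medskip

\noindent\textbf{Theorem \ref{counter}} (informal). \emph{Terry's conjecture is false, and her three questions have negative answers, already in binary languages.}
\medskip

The main tool is a derandomization theorem for arbitrary limits, Theorem \ref{derand}. It replaces the random variables attached to large sets by sums of variables attached to small sets, without changing the statistics of $r$-sets and without creating new finite substructures.

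Several earlier ideas enter. The threshold $2k$ appears in the work of Chung and Graham \cite{CG}, who showed that quasirandomness of $k$-uniform hypergraphs is forced by subgraph counts on $2k$ vertices but not on $2k-1$. Theorem \ref{derand} extends the negative half of this to arbitrary limits inside an arbitrary hereditary class. The proof of Lemma \ref{subst} is in the spirit of the measure-theoretic proof of the removal lemma by Elek and Szegedy \cite{ES}. The construction in Theorem \ref{sharp} generalizes part of Giraud's, and Gunderson and Semeraro \cite{GS} earlier gave a $4$-uniform Tur\'an problem solved by Paley tournaments. The link between rank one and edit distance, Lemma \ref{edit}, is due to Pikhurko \cite{Pik} for graphs and to Li and Liu \cite[Theorem 2.3]{LL} for hypergraphs. What is new in the first half of Theorem \ref{stab} is that rank one comes for free.

\subsection{Conclusion}

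Extremal templates are therefore not tame in any of the exact senses proposed in \cite{Ter}, but an approximate form of tameness can always be achieved, at exactly half the arity. Our positive results concern asymptotically extremal templates. They do not describe the exactly extremal ones, and they give no bound on the number of colors in terms of $\epsilon$.

\section{Preliminaries}

Throughout, $\calL$ is a finite relational language of maximum arity $r\geq2$. A \emph{hereditary $\calL$-property} is a class of finite $\calL$-structures closed under isomorphism and substructure. We always assume that it has arbitrarily large members, and we write $\calH_n$ for the set of its members with domain $[n]$. The quantifier-free type of $\bar a$ in $M$ is $\tp^M(\bar a)$. If $M$ and $N$ have the same domain, $\dist(M,N)$ is the proportion of $r$-sets on which they induce different structures. Logarithms are to base $2$, and $h$ is the binary entropy function.

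\subsection{Templates}\label{templates}

We recall the definitions of \cite{Ter}. A \emph{template} $M$ on a set $V$ assigns to each $A\in\binom Vr$ a nonempty set $\Ch_M(A)$ of members of $\calH$ with domain $A$. It is \emph{$\calH$-random} if every way of choosing one element from each $\Ch_M(A)$ is realized by a member of $\calH$ with domain $V$. These members are the \emph{subpatterns} of $M$, and their number is
\[
\sub(M)=\prod_{A}|\Ch_M(A)|.
\]
From now on all templates are $\calH$-random. Restrictions of templates are templates. We regard a template as a structure in the language $\calL_\calH$, which has an $r$-ary symbol $R_p$ for each type $p$ of $r$ distinct elements realized in $\calH$. Here $R_p(\bar a)$ holds when some choice on the underlying set of $\bar a$ gives $\bar a$ the type $p$.

Let $\ex(n,\calH)$ be the maximum of $\sub(M)$ over templates on $[n]$. Templates attaining it are \emph{extremal}. By \cite{Ter}, $\ex(n,\calH)^{1/\binom nr}$ converges to a number $\pi(\calH)\geq1$, and $\calH$ is called \emph{fast-growing} if $\pi(\calH)>1$. A sequence of templates $M_i$ of sizes $n_i\to\infty$ is \emph{asymptotically extremal} if $\sub(M_i)^{1/\binom{n_i}r}\to\pi(\calH)$. A fast-growing $\calH$ \emph{has a stability theorem} if every asymptotically extremal sequence is at distance $o(1)$ from a sequence of extremal templates. This is a restatement of the definition in \cite{Ter}.

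Suppose $\calH$ is a class of $r$-graphs closed under deleting edges, such as the class $\Forb(\calF)$ of $r$-graphs with no subgraph in $\calF$. Each $G\in\calH$ gives a template $\tilde G$, which offers both choices on the edges of $G$ and only the non-edge elsewhere, and $\sub(\tilde G)=2^{e(G)}$. Conversely, the $r$-sets on which a template $M$ offers an edge form a member $G$ of $\calH$. Then $\log\sub(M)$ is $e(G)$ minus the number of $r$-sets on which $M$ and $\tilde G$ differ. So the extremal problem for templates is the Tur\'an problem, and $\log\pi(\calH)$ is the Tur\'an density. We identify $G$ with $\tilde G$.

\subsection{Limits and rank}

A \emph{limit} is a random structure $X$ with domain $\N$ whose law is invariant under permutations, and whose restrictions to disjoint finite sets are independent. Limits with the same law are identified. We write $X[k]$ for the restriction to $[k]$, and $\Age(X)$ for the class of finite structures isomorphic to some $B$ with $\Prob(X[k]=B)>0$.

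Limits converge if their restrictions to $[k]$ converge in law for every $k$. A sequence of finite structures converges to $X$ if, for every $k$, the structure induced on a random $k$-tuple of distinct elements converges in law to $X[k]$. Every sequence of structures with sizes tending to infinity has a convergent subsequence, and $X[n]$ converges to $X$ almost surely; see \cite{Aus,Kal}.

Let $\T=\mathbb R/\mathbb Z$. An \emph{array} is a family $\xi=(\xi_S)$ of elements of $\T$, indexed by the nonempty sets $S\subseteq\N$ with $|S|\leq r$. For an $r$-tuple $\bar a$ of distinct integers, put
\[
\xi[\bar a]=\big(\xi_{\{a_i:\,i\in I\}}\big)_{\emptyset\neq I\subseteq[r]}\in\T^{2^r-1}.
\]

\begin{theorem}[Aldous--Hoover--Kallenberg {\cite[Chapter 7]{Kal}}]
For every limit $X$ there is a Borel function $f$ from $\T^{2^r-1}$ to the set of $r$-types such that, if the entries of $\xi$ are independent and uniform, then $(f(\xi[\bar a]))_{\bar a}$ has the same law as $(\tp^X(\bar a))_{\bar a}$.
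\end{theorem}

We say that $f$ \emph{represents} $X$. The \emph{rank} of $X$ is the least $j$ such that $X$ is represented by a function of the coordinates $I$ with $|I|\leq j$. Attaching finitely many independent variables to each set gives the same notion, since they can be coded by one element of $\T$. The finite counterpart of rank is the following.

\begin{definition}
Let $1\leq j\leq r$. A sequence of structures $M_i$ of sizes $n_i\to\infty$ is \emph{$j$-ary} if for every $\epsilon>0$ there is $K$ such that the following holds for all large $i$. There is a $K$-coloring of the $j$-tuples from $M_i$ such that, for all but $\epsilon n_i^r$ of the $r$-tuples $\bar a$, the type of $\bar a$ is given by one fixed function of the colors of its $j$-subtuples.
\end{definition}

\begin{lemma}\label{finite}
If $X$ has rank at most $j$, then almost surely $(X[n])_n$ is $j$-ary.
\end{lemma}
\begin{proof}
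Let $f$ represent $X$ using only coordinates with $|I|\leq j$. Given $\epsilon$, divide $\T$ into finitely many arcs so that $f$ agrees, off a set of measure less than $\epsilon$, with a function of the arcs containing these coordinates. Color a $j$-tuple by the arcs containing the variables attached to its subsets. By the strong law for exchangeable arrays, the proportion of exceptional $r$-tuples converges almost surely to the measure of the exceptional set. Apply this to a sequence of values of $\epsilon$ tending to $0$.
\end{proof}

\subsection{Extremal limits}

Let $X$ be an $\calL_\calH$-limit such that $X[n]$ is almost surely a template for every $n\geq r$. Then
\[
\E\log\sub(X[n])=\binom nr\,\E\log|\Ch_X([r])|,
\]
so $\E\log|\Ch_X([r])|\leq\log\pi(\calH)$. We call $X$ an \emph{extremal limit} of $\calH$ if equality holds. The extremal limits are exactly the limits of convergent asymptotically extremal sequences. In particular, at least one exists.

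\section{Main Results}\label{main}

\begin{theorem}[Half arity]\label{half}
Let $\calH$ be a hereditary $\calL$-property and let $j=\lfloor r/2\rfloor$.
\begin{enumerate}
\item The extremal limits of rank at most $j$ are dense in the set of extremal limits of $\calH$.
\item There is a $j$-ary asymptotically extremal sequence containing a template of each size $n\geq r$.
\item Either every extremal limit has rank at most $j$, or there is a nonconstant continuous path of extremal limits.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $r\geq4$ and $j=\lfloor r/2\rfloor$. There is a finite family $\calF_r$ of $r$-graphs with Tur\'an density $2^{j-1}r!/r^r$ such that the following hold for $\Forb(\calF_r)$.
\begin{enumerate}
\item No asymptotically extremal sequence is $(j-1)$-ary, and every extremal limit has rank at least $j$.
\item Along every asymptotically extremal sequence, the VC-dimension of the edge relation $E(x;\bar y)$ tends to infinity.
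\item If $r$ is even, there is exactly one extremal limit.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability]\label{stab}
Suppose $r\leq3$ and $\calH$ has exactly one extremal limit. Then any two asymptotically extremal sequences with the same domains are at distance $o(1)$ after relabeling. In particular, if $\calH$ is fast-growing, it has a stability theorem. On the other hand, $\Forb(\calF_4)$ has exactly one extremal limit and has no stability theorem.
\end{theorem}

\begin{corollary}\label{three}
Let $\calF$ be any family of $3$-graphs, each with at least one edge.
\begin{enumerate}
\item There is a symmetric Borel set $W\subseteq[0,1]^3$, with measure equal to the Tur\'an density of $\calF$, such that independent uniform points almost surely span an $\calF$-free $3$-graph in $W$.
\item There is exactly one extremal limit if and only if any two asymptotically extremal sequences of $\calF$-free $3$-graphs on $[n]$ differ in $o(n^3)$ edges after relabeling.
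\end{enumerate}
\end{corollary}

\begin{theorem}[Counterexamples]\label{counter}
\leavevmode
\begin{enumerate}
\item There is a fast-growing hereditary graph property with a first-order $0$-$1$ law and no stability theorem.
\item There is a fast-growing hereditary graph property whose extremal templates do not satisfy a $0$-$1$ law.
\item There is a fast-growing hereditary property in a language of arity two such that, along every asymptotically extremal sequence, the largest VC-dimension of an atomic formula $R_p(x;y)$ tends to infinity.
\end{enumerate}
\end{theorem}

A formula of sufficiently large VC-dimension has the $k$-order property, so part 3 answers both of Terry's last two questions. It also shows that, even for $r=2$, the conclusion of Theorem \ref{half}(2) cannot be strengthened to bounded VC-dimension.

Theorem \ref{half} is a consequence of the following statement, which involves no extremal problem.

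\begin{theorem}[Derandomization]\label{derand}
Let $X$ be a limit, let $m\geq r$, and let $j=\lfloor m/2\rfloor$. Let $\mathcal Y$ be the set of limits $Y$ such that $\Age(Y)\subseteq\Age(X)$ and $Y[m]$ has the same law as $X[m]$. Then $X$ is in the closure of the set of members of $\mathcal Y$ of rank at most $j$. If $X$ has rank greater than $j$, then $\mathcal Y$ contains a nonconstant continuous path starting at $X$.
\end{theorem}

\section{Proofs of Theorems \ref{half} and \ref{derand}}

The condition that $f$ generates only members of $\Age(X)$ holds almost everywhere, and it involves arbitrarily many vertices. The arrays we substitute into $f$ may be supported on a null set, so at first sight the condition says nothing about them. The next lemma shows that correct marginals on $r$-sets are enough.

\begin{lemma}\label{subst}
Let $f$ represent $X$. Let $\xi'$ be a random array such that $\xi'[\bar a]$ is uniform on $\T^{2^r-1}$ for every $\bar a$. Then almost surely there is a structure $Y$ on $\N$, all of whose finite substructures are in $\Age(X)$, such that $\tp^Y(\bar a)=f(\xi'[\bar a])$ for all $\bar a$.
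\end{lemma}
\begin{proof}
Fix $n\geq r$. Call an array on the subsets of $[n]$ \emph{good} if the types which $f$ assigns to the tuples from $[n]$ are those of a member of $\Age(X)$. Almost every array, with respect to Haar measure, is good.

Let $\upsilon_S$ be independent uniform elements of $[0,1]$, independent of $\xi'$. For $0<\delta<1$ put $\xi^\delta=\xi'+\delta\upsilon$. Given $\xi'$, the restriction of $\xi^\delta$ to the subsets of $[n]$ is uniform on a box of positive measure. Hence it is almost surely good. Writing $\mu$ for Haar measure on $\T^{2^r-1}$, the hypothesis on $\xi'$ gives
\[
\Prob\big(f(\xi^\delta[\bar a])\neq f(\xi'[\bar a])\big)=\E_\upsilon\,\mu\{z: f(z+\delta\upsilon[\bar a])\neq f(z)\}.
\]
The right side tends to $0$ with $\delta$, by continuity of translation in $L^1$. There are finitely many tuples $\bar a$ from $[n]$, so the restriction of $\xi'$ is almost surely good. This holds for every $n$.
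\end{proof}

\begin{lemma}\label{gottlieb}
Let $j=\lfloor m/2\rfloor<k\leq m$, and let $\eta_T$, for $T\in\binom{[m]}j$, be independent uniform elements of $\T$. Then the sums $\sum_{T\in\binom Sj}\eta_T$, for $S\in\binom{[m]}k$, are independent and uniform.
\end{lemma}
\begin{proof}
By Gottlieb's theorem \cite{Got}, the inclusion matrix between the $j$-subsets and the $k$-subsets of $[m]$ has rank $\min\{\binom mj,\binom mk\}=\binom mk$ over $\mathbb R$. It therefore defines a surjective homomorphism of tori, which carries Haar measure to Haar measure.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{derand}.}
We may assume $j<r$. Let $f$ represent $X$. Fix an integer $K$ and a table $\zeta=(\zeta_D)_{D\subseteq[K]}$ of elements of $\T$. Take the following independent uniform random variables:
\begin{itemize}
\item $\xi_S\in\T$ for $1\leq|S|\leq r$;
\item $\eta^k_T\in\T$ for $|T|=j$ and $j<k\leq r$;
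\item $c(v)\in[K]$ for $v\in\N$.
\end{itemize}
Define
\[
\xi'_S=\begin{cases}\xi_S&\text{if }|S|\leq j,\\[2pt]
\zeta_{c(S)}+\sum_{T\in\binom Sj}\eta^{|S|}_T&\text{if }|S|>j.\end{cases}
\]
Condition on $c$. By Lemma \ref{gottlieb}, the entries of $\xi'$ on the subsets of any one $m$-set are independent and uniform. Since $m\geq r$, Lemma \ref{subst} gives a random structure $Y_\zeta$. The rule defining $\xi'_S$ is symmetric and uses only variables attached to subsets of $S$ of size at most $j$. Hence $Y_\zeta$ is a limit of rank at most $j$, and $Y_\zeta\in\mathcal Y$.

We next choose $\zeta$ so that $Y_\zeta$ is close to $X$. Fix a structure $B$ on $[N]$, and put $p=\Prob(X[N]=B)$ and $p_\zeta=\Prob(Y_\zeta[N]=B)$. Let the entries of $\zeta$ be independent and uniform. With probability at least $1-2N^2/K$, the map $c$ is injective on $[2N]$. Conditioned on such a map, all entries of $\xi'$ on the subsets of $[2N]$ are independent and uniform. Comparing one $N$-set, and then two disjoint $N$-sets, with the corresponding sets in $X$ gives
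\[
|\E p_\zeta-p|\leq 2N^2/K\qquad\text{and}\qquad|\E p_\zeta^2-p^2|\leq2N^2/K.
\]
Thus $\E(p_\zeta-p)^2\leq6N^2/K$. Summing over the finitely many $B$ and taking $K$ large, we find a table for which the laws of $Y_\zeta[N]$ and $X[N]$ are as close as we like. This proves the first assertion.

For the second, fix any table. For $t\in[0,1]$, let $\xi^{(t)}_S$ be $\xi'_S$ with probability $t$ and $\xi_S$ otherwise, independently for each $S$. On the subsets of an $m$-set these entries are again independent and uniform, so Lemma \ref{subst} gives a limit $X_t\in\mathcal Y$. Each probability $\Prob(X_t[N]=B)$ is a polynomial in $t$. Moreover $X_0=X$, and $X_1=Y_\zeta$ differs from $X$ if $X$ has rank greater than $j$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{half}.}
Apply Theorem \ref{derand}, in the language $\calL_\calH$ and with $m=r$, to an extremal limit $X$. If $Y\in\mathcal Y$, then $Y[n]$ is almost surely a template, and $\E\log|\Ch_Y([r])|=\E\log|\Ch_X([r])|$. So every member of $\mathcal Y$ is extremal, which gives parts 1 and 3. Part 2 follows from part 1 and Lemma \ref{finite}.
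\qed

\section{Sharpness}

We begin with a short example showing that rank one already fails for a classical problem. Let $T_r$ be the $r$-graph with $r+1$ vertices and three edges.

\begin{example}
The Tur\'an density of $T_4$ is $1/4$ \cite{GS}. Suppose it were attained by a limit of rank one, given by a symmetric function $f:\T^4\to\{0,1\}$. Let $d(x,y,z)=\int f(x,y,z,w)\,dw$. The four triples in an edge have disjoint neighborhoods, so $4\int d^2\leq\int d=1/4$. This forces $d=1/4$ almost everywhere. Since $T_4$ is omitted,
\[
f(x,x',y,z)f(x,y,z,w)\leq|f(x,y,z,w)-f(x',y,z,w)|
\]
almost everywhere. Integrating over $y,z,w$ gives $\|f(x,\cdot)-f(x',\cdot)\|_1\geq1/16$ for almost all pairs $x,x'$. This contradicts the separability of $L^1$.
\end{example}

For the rest of this section fix $r\geq4$, and put $j=\lfloor r/2\rfloor$ and $\rho=2^{j-1}r!/r^r$.

\subsection{Paired hypergraphs}

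A \emph{pairing} of an $r$-graph is a partition $V_0,V_1,\ldots,V_j$ of its vertices such that every edge has two vertices in each of $V_1,\ldots,V_j$ and one in $V_0$. When $r$ is even, $V_0$ and all references to it are omitted. Let $\calG$ be the class of $T_r$-free $r$-graphs which have a pairing.

Put $\Pi=V_1\times\cdots\times V_j$. Given $s:\Pi\to\{\pm1\}$, let $G_s$ have as edges the $r$-sets $\{x_1,y_1,\ldots,x_j,y_j,z\}$ with $x_i,y_i\in V_i$, $z\in V_0$ and
\[
\prod_{\bar u\in\{x_1,y_1\}\times\cdots\times\{x_j,y_j\}}s(\bar u)=-1.
\]
An $(r+1)$-set containing an edge has two vertices in $V_0$, or three in some other part. In the first case it has at most two candidate edges. In the second it has three, and their three sign products multiply to $1$. Hence $G_s\in\calG$. If $|V_i|\sim2n/r$ for $i\geq1$ and $s$ is uniformly random, the expected density of $G_s$ tends to $\rho$.

Now let $G$ be any member of $\calG$, with a fixed pairing. For $\bar x,\bar y\in\Pi$ and $z\in V_0$, let $\tau(\bar x,\bar y)$ be $-1$ if $\{x_1,y_1,\ldots,x_j,y_j,z\}$ is an edge, and $1$ otherwise. We suppress $z$ from the notation. Given $\bar o\in\Pi$, write $\bar x^i$ for $\bar x$ with $x_i$ replaced by $o_i$, and consider the identities
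\begin{align}
\tau(\bar x,\bar y)&=\tau(\bar x^i,\bar y)\,\tau(\bar x,\bar y^i)\qquad(1\leq i\leq j),\label{cocycle}\\
\tau(\bar x,\bar y)&=\prod_{\bar u\in\{x_1,y_1\}\times\cdots\times\{x_j,y_j\}}\tau(\bar u,\bar o).\label{box}
\end{align}

\begin{lemma}\label{structure}
Consider a sequence of members of $\calG$ with $n\to\infty$ vertices and density at least $\rho-o(1)$. Below, all named vertices are chosen independently and uniformly from their parts.
\begin{enumerate}
\item The density tends to $\rho$, and $|V_i|\sim2n/r$ for $i\geq1$ and $|V_0|\sim n/r$.
\item Identities \eqref{cocycle} and \eqref{box} hold with probability $1-o(1)$.
\item Fix $N$, and choose $x_{i,a}\in V_i$ for $i\in[j]$ and $a\in[N]$. Then the array
\[
\sigma(\bar a)=\tau\big((x_{1,a_1},\ldots,x_{j,a_j}),\bar o\big),\qquad\bar a\in[N]^j,
\]
converges in law to an array of independent uniform signs.
\end{enumerate}
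\end{lemma}
\begin{proof}
Fix $i$, and fix all vertices outside $V_i$. The pairs $x_iy_i$ with $\tau(\bar x,\bar y)=-1$ form a graph on $V_i$, which is triangle-free because $T_r$ is omitted. Let $q$ be the probability that $x_i$ and $y_i$ are adjacent, and let $Z\leq2$ be the number of adjacent pairs among $x_i,y_i,o_i$. Then $\E Z=3q$, and $\Prob(Z=2)\geq3q^2$ by Cauchy--Schwarz. So
\[
\Prob(Z=1)\leq3q(1-2q).
\]
It follows that $q\leq1/2$ and $\Prob(Z=1)\leq\frac32(1-2q)$. Identity \eqref{cocycle} fails exactly when $Z=1$. Averaging over the other vertices, it fails with probability at most $\frac32\E\tau$. In particular $\E\tau\geq0$.

Put $p_i=|V_i|/n$. The density is
\[
(1+o(1))\,r!\,2^{-j}\,p_0p_1^2\cdots p_j^2\cdot\frac{1-\E\tau}2,
\]
and $p_0p_1^2\cdots p_j^2\leq4^j/r^r$ by the AM--GM inequality, with equality only for the stated proportions. This gives part 1 and shows that $\E\tau\to0$. Hence \eqref{cocycle} holds with probability $1-o(1)$. Applying it in coordinates $1,\ldots,j$ in turn, $2^j-1$ times in all, gives \eqref{box}.

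Let $s=\tau(\cdot,\bar o)$. The expectation over $\bar x,\bar y$ of the right side of \eqref{box} is $\|s\|_\square^{2^j}$, where $\|\cdot\|_\square$ is the box norm. By part 2, $\E\|s\|_\square^{2^j}=\E\tau+o(1)\to0$. The Gowers--Cauchy--Schwarz inequality \cite{Gow} says that $|\E\,s\,g_1\cdots g_j|\leq\|s\|_\square$ whenever $|g_i|\leq1$ and $g_i$ does not depend on the $i$th coordinate.

Let $D\subseteq[N]^j$ be nonempty, pick $\bar a\in D$, and condition on all vertices other than $x_{1,a_1},\ldots,x_{j,a_j}$. Each $\sigma(\bar b)$ with $\bar b\neq\bar a$ omits one of these $j$ variables. Hence $|\E\prod_{\bar b\in D}\sigma(\bar b)|\leq\E\|s\|_\square\to0$. So all nontrivial Fourier coefficients of the law of $\sigma$ tend to $0$, which is part 3.
\end{proof}

\subsection{A finite forbidden family}

Let $\calF^{(m)}$ consist of $T_r$ together with all $r$-graphs on at most $m$ vertices which have no pairing. Every member of $\calG$ is $\calF^{(m)}$-free. The following partial converse is of Andr\'asfai--Erd\H os--S\'os type.

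\begin{lemma}\label{aes}
There is $m$ such that every $\calF^{(m)}$-free $r$-graph with $n\geq m$ vertices and minimum degree at least $(\rho-1/m)\binom{n-1}{r-1}$ belongs to $\calG$.
\end{lemma}
\begin{proof}
Suppose there is a counterexample $G_m$ for every $m$, and pass to a subsequence converging to a limit $X$. Then $\Age(X)\subseteq\calG$ and $X$ has density at least $\rho$. So $X$ is also the limit of a sequence to which Lemma \ref{structure} applies.

Say that a vertex is \emph{attached} to an edge $e$ if it forms an edge with $r-1$ vertices of $e$. In the sequence from $\calG$, choose two edges $e,e'$ independently and uniformly. Let $o_i$ be a random vertex of $e'\cap V_i$, where $i\geq1$. The law of $(e,o_i)$ has bounded density with respect to independent uniform vertices, so \eqref{cocycle} holds for it with probability $1-o(1)$. Its left side is $-1$, so $o_i$ is attached to $e$. Thus, with probability $1-o(1)$, at most one vertex of $e'$ is not attached to $e$.

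This last statement depends only on the densities of subgraphs on $2r$ vertices, so it also holds along the sequence $G_m$. We may therefore fix an edge $e$ of $G_m$ such that all but $o(n^r)$ edges have at most one vertex not attached to $e$.

Say that $v$ is \emph{reached in $t$ steps} if there are vertices $v_1,\ldots,v_t=v$ such that each $v_l$ forms an edge with $r-1$ vertices of $e\cup\{v_1,\ldots,v_{l-1}\}$. All vertices of the nonexceptional edges are reached in at most $r$ steps. By the degree condition, the set $U$ of vertices not reached in at most $r$ steps has size $o(n)$. By the degree condition again, every vertex lies in an edge whose other vertices avoid $U$. So every vertex is reached in at most $r^2$ steps. Fix such a sequence for each vertex.

In a pairing, the parts of $r-1$ vertices of an edge determine the part of the remaining vertex. For each of the at most $r!$ pairings $\kappa$ of $e$, assign to each vertex the part obtained by propagating $\kappa$ along its sequence, or an arbitrary part if propagation fails. Since $G_m$ has no pairing, some edge $e_\kappa$ is split incorrectly by this assignment. Let $W$ consist of $e$ and the sequences of all vertices of all the edges $e_\kappa$. Then $|W|\leq r+r!\,r^3$, so $G_m[W]$ has a pairing when $m$ is large. If $\kappa$ is its restriction to $e$, then it agrees with the propagated assignment on $e_\kappa$. This is a contradiction.
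\end{proof}

\noindent\textbf{Proof of Theorem \ref{sharp}.}
Let $\calF_r=\calF^{(m)}$, with $m$ from Lemma \ref{aes}. Its Tur\'an density $\alpha$ is at least $\rho$. Take an asymptotically extremal sequence of $\calF_r$-free $r$-graphs. Repeatedly delete a vertex of degree less than $(\alpha-1/m)\binom{n'-1}{r-1}$, where $n'$ is the current number of vertices. This stops after $o(n)$ steps, since otherwise we would obtain large $\calF_r$-free $r$-graphs of density $\alpha+\Omega(1)$. What remains is in $\calG$ by Lemma \ref{aes}. Deleting $o(n)$ vertices affects none of the assertions, so we may assume that Lemma \ref{structure} applies. In particular $\alpha=\rho$.

Suppose the sequence is $(j-1)$-ary. Choose $\epsilon$ with $2r^r\epsilon<1/2$ and $h(2r^r\epsilon)\leq1/2$, and let $K$ be the corresponding number of colors. Each entry of the array $\sigma$ in Lemma \ref{structure} records whether an $r$-tuple is an edge. By part 1 of that lemma, the entry is predicted from the colors of the $(j-1)$-subtuples with error probability at most $2r^r\epsilon$. Each such subtuple contains at most $j-1$ of the vertices $x_{i,a}$, so at most $2^rN^{j-1}$ subtuples are involved in all. The entropy of $\sigma$ is therefore at most
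\[
2^rN^{j-1}\log K+N^j/2.
\]
By part 3 of the lemma, this entropy tends to $N^j$, which is a contradiction for large $N$. The assertion about rank now follows from Lemma \ref{finite}.

By part 3 of Lemma \ref{structure}, for each $N$ every sign array eventually occurs as $\sigma$. Since $j\geq2$, this gives the second assertion.

Finally, let $r$ be even. By Lemma \ref{structure}, a random $k$-tuple has the following limiting law: its vertices fall independently and uniformly into the $j$ parts, and it induces $G_s$ for a uniformly random $s$. So the limit is unique.
\qed

\section{Stability}

We include a proof of the next lemma because we need it for arbitrary relational structures. For graphs and hypergraphs see \cite{Pik,LL}.

\begin{lemma}\label{edit}
Suppose $M_n$ and $N_n$ have the same domain, and both sequences converge to a limit $X$ of rank at most one. Then $\dist(M_n,N_n)\to0$ after relabeling $N_n$.
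\end{lemma}
\begin{proof}
Let $X$ be represented by $f$, defined on $\T^r$, and fix $\epsilon>0$. Choose independent uniform $\bar z_1,\bar z_2,\ldots\in\T^{r-1}$. Give $v\in\T$ the label $\ell_k(v)=(f(v,\bar z_t))_{t\leq k}$, and let $\mathcal B$ be the $\sigma$-algebra on $\T$ generated by all the maps $\ell_k$.

The slices $f(v,\cdot)$ lie in the separable metric space of type-valued functions on $\T^{r-1}$, where distance is the measure of disagreement. Let $(u_i)$ be a dense sequence in this space. By the strong law and Fubini's theorem, the following holds almost surely. For almost every $v$ and every $i$, the distance from $f(v,\cdot)$ to $u_i$ is the limiting proportion of $t$ with $f(v,\bar z_t)\neq u_i(\bar z_t)$. Hence $v\mapsto f(v,\cdot)$ is $\mathcal B$-measurable, up to null sets.

Permuting the arguments of $f$ only renames the types, so the same holds in every coordinate. Thus $f$ is $\mathcal B^{\otimes r}$-measurable, up to null sets. So for some $k$, with positive probability, there is a function $g$ with
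\begin{equation}\label{predict}
\Prob_{\bar v}\big(f(\bar v)\neq g(\ell_k(v_1),\ldots,\ell_k(v_r))\big)<\epsilon.
\end{equation}

Let $\nu$ be the joint distribution of $(\ell_k(v_1),\ldots,\ell_k(v_r),f(\bar v))$ for uniform $\bar v$. It is a finite-dimensional vector, which is random through $\bar z_1,\ldots,\bar z_k$. Define $\nu_{M_n}$ and $\nu_{N_n}$ in the same way, using $k$ random $(r-1)$-tuples from the finite structure and types in place of $f$. Up to $o(1)$, their moments are densities of substructures of bounded size. So both converge in law to $\nu$.

Choose a point $\nu^*$ in the support of the law of $\nu$ for which \eqref{predict} holds for some $g$. We can then choose the tuples in $M_n$ and $N_n$ so that $\nu_{M_n}$ and $\nu_{N_n}$ both tend to $\nu^*$. Each label now has asymptotically the same frequency in the two structures. Relabel $N_n$ so that the labels agree on all but a vanishing proportion of the vertices. Both structures agree with $g$ on all but a proportion $\epsilon+o(1)$ of the tuples, so $\dist(M_n,N_n)\leq2\epsilon+o(1)$.
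\end{proof}

\noindent\textbf{Proof of Theorem \ref{stab}.}
Let $r\leq3$. By Theorem \ref{half}, the unique extremal limit has rank at most one. By compactness, every asymptotically extremal sequence converges to it, so Lemma \ref{edit} applies. Taking one of the two sequences to be extremal gives the stability theorem.

Now consider $\calF_4$, which has a unique extremal limit by Theorem \ref{sharp}. Let $n=2N$, where $N$ is a large power of $2$. We first describe the extremal $4$-graphs. Every pair of vertices of $T_4$ lies in an edge, and duplicating a vertex preserves the existence of a pairing. So duplicating a vertex preserves $\calF_4$-freeness. Consequently the degrees in an extremal $4$-graph $G$ differ by at most $\binom{n-2}2$, and Lemma \ref{aes} gives $G\in\calG$.

Let the parts of $G$ have sizes $a\leq b$. By Mantel's theorem,
\[
e(G)\leq\binom a2\frac{b^2}4=\frac{(ab)^2}8\Big(1-\frac1a\Big)\leq\frac{N^3(N-1)}8.
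\]
Equality holds for $G_s$ when $s$ is a Hadamard matrix of order $N$. So $a=b=N$, and the link of every pair in either part of $G$ is a balanced complete bipartite graph on the other part. Then \eqref{cocycle} and \eqref{box} hold identically, and $G=G_s$ for a matrix $s$ with orthogonal rows. Given the first $i$ rows of $s$, the next lies in a subspace of dimension $N-i$, which contains at most $2^{N-i}$ sign vectors. Hence there are at most $2^{N^2/2+O(N)}$ extremal $4$-graphs on $[n]$.

Fix a balanced partition of $[n]$, and let $s$ range over all $N\times N$ sign matrices. The average of $e(G_s)$ is $N^2(N-1)^2/8$. So for at least half of all $s$, the number $e(G_s)$ is within $N^3/4$ of the maximum.

Suppose $G_s$ and $G_{s'}$ are within distance $1/100$ of the same $4$-graph, and let $u$ be the entrywise product of $s$ and $s'$. Then
\[
u(x,y)=u(x,y')\,u(x',y)\,u(x',y')
\]
fails for at most $\frac{8}{100}\binom{2N}4\leq0.06N^4$ tuples $(x,x',y,y')$. Fixing suitable $x'$ and $y'$, we see that $u$ agrees with a sign matrix of rank one outside at most $0.06N^2$ entries. Since $h(0.06)<1/3$, any one $4$-graph is within distance $1/100$ of $G_s$ for at most $2^{N^2/3+2N}$ matrices $s$.

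So at most $2^{5N^2/6+O(N)}$ matrices $s$ have $G_s$ within distance $1/100$ of an extremal $4$-graph. This is less than half of all matrices, so there is no stability theorem.
\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{three}.}
Part 1 restates the existence of an extremal limit of rank at most one. The forward direction of part 2 is Theorem \ref{stab}. Conversely, two distinct extremal limits are the limits of two asymptotically extremal sequences on $[n]$. These differ in the limiting density of some subgraph, so they cannot be $o(n^3)$ edges apart.
\qed

\section{The Conjecture and Questions of Terry}

\subsection{Two graph properties}

Let $\calP$ be the class of graphs whose vertices can be split into two parts, each inducing a graph of maximum degree at most one. Koponen \cite[Theorem 1.2]{Kop} proved that $\calP$ has a first-order $0$-$1$ law. A member of $\calP_n$ has at most $n^2/4+n/2$ edges.

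\medskip
\noindent\textbf{Proof of Theorem \ref{counter}(1).}
Let $\calQ$ be the class of graphs whose vertices can be covered by two cliques and at most two further vertices, and let $\calH=\calP\cup\calQ$. We have
\[
|\calQ_n|\leq2^{n^2/4+O(n)}\qquad\text{and}\qquad 2^{\lfloor n^2/4\rfloor}\lfloor n/4\rfloor!\leq|\calP_n|\leq2^{n^2/4+O(n\log n)}.
\]
So almost all members of $\calH$ are in $\calP$, and $\calH$ has a $0$-$1$ law.

Let $B_n$ be the balanced complete bipartite graph. Since $\ex(n,\calH)\leq|\calH_n|$, the templates $\tilde B_n$ are asymptotically extremal, and $\calH$ is fast-growing. On the other hand, we may fix two cliques of nearly equal size covering all but two vertices and leave every other pair free. This gives
\[
\log\ex(n,\calH)\geq\lfloor n^2/4\rfloor+n-2.
\]

Let $M$ be any template within distance $1/100$ of $\tilde B_n$, with $n$ large, and let $G$ be its subpattern with the most edges. A clique on at least $n/2-1$ vertices contains at least $(1-o(1))n^2/16$ non-edges of $B_n$, so $G\notin\calQ$. Hence $G\in\calP$, and $\log\sub(M)\leq e(G)\leq n^2/4+n/2$. So $M$ is not extremal.
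\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{counter}(2).}
The class $\calP$ is fast-growing and closed under deleting edges. So its extremal templates correspond to its members with the most edges. If $n\geq8$ is divisible by $4$, these are the copies of $B_n$ with a perfect matching added inside each part. In such a graph, every vertex has the same closed neighborhood as exactly one other vertex. This is a first-order property of the template, and it fails in every graph of odd order.
\qed

\subsection{Unbounded VC-dimension in a binary language}

The idea is to make the entropy of a template a negative multiple of a sum of squares, plus a constant. The sum will vanish only when every element of a fixed infinite structure is blown up to positive size.

Let $A$ be the disjoint union of finite \emph{blocks} $A_0,A_1,\ldots$, each of size at least three. On $A$ define the following relations:
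\begin{itemize}
\item $U$ is the set $A_0$, and $E$ is equality;
\item $E'$ is the relation of lying in the same block, and $S'=\bigcup_k A_k\times A_{k+1}$;
\item $S$ is the graph of a permutation of $A$ whose cycles are the blocks;
\item $C$ is a graph whose edges lie inside blocks, with VC-dimension at least $k$ on $A_k$.
\end{itemize}
For a finitely supported probability vector $x$ on $A$, put $y_k=\sum_{a\in A_k}x_a$ and
\[
Q(x)=(2y_0-1)^2+\sum_{k\geq0}(y_k-2y_{k+1})^2+\sum_{(a,b)\in S}(x_a-x_b)^2.
\]
Identifying relations with their indicator functions, we have $Q(x)=\sum_{a,b}q(a,b)x_ax_b$, where
\[
q(a,b)=1-4U(a)+5E'(a,b)-4S'(a,b)+2E(a,b)-2S(a,b).
\]
Let $w=80-10q$. This is an integer between $0$ and $150$.

The language consists of $U,E,E',S,S',C$ and binary symbols $P_1,\ldots,P_{150}$. A finite structure $G$ belongs to $\calH$ if there is a map $g$ from its domain to $A$ with two properties. First, $U,E,E',S,S',C$ are the pullbacks under $g$ of the relations on $A$. Second, $P_t(u,v)$ implies $u\neq v$ and $t\leq w(g(u),g(v))$. This class is hereditary.

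\medskip
\noindent\textbf{Proof of Theorem \ref{counter}(3).}
Put $e_k=y_k-2^{-k-1}$, and let $\|\cdot\|$ be the $\ell^2$ norm. We have $|e_0|\leq\sqrt Q/2$ and $2e_{k+1}=e_k-(y_k-2y_{k+1})$. Hence $\|e\|\leq|e_0|+(\|e\|+\sqrt Q)/2$, and so
\begin{equation}\label{coercive}
\sum_k\big(y_k-2^{-k-1}\big)^2\leq4Q(x).
\end{equation}

Given $g:[n]\to A$ with distribution $x$, fix the pullback relations and leave all permitted instances of the $P_t$ free. This template has $\log\sub=(80-10Q(x))n^2-O(n)$. We can make $Q(x)$ arbitrarily small by truncating the vector which spreads mass $2^{-k-1}$ evenly over each $A_k$. Hence
\begin{equation}\label{lower}
\log\ex(n,\calH)\geq(80-o(1))n^2,
\end{equation}
and $\calH$ is fast-growing.

Now let $M$ be any template on $[n]$, with $n\geq3$. Fix a subpattern $G$, with map $g$ and distribution $x$. Say that a relation \emph{varies} on a pair if two choices on that pair disagree about it. The relation $U$ does not vary, because choices on overlapping pairs must be compatible.

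Call a pair \emph{bad} if one of $E,E',S,S'$ varies on it. In every member of $\calH$, each of these four relations $R$ satisfies
\[
R(u,v)\wedge R(u',v)\wedge R(u,v')\ \rightarrow\ R(u',v').
\]
Choices on different pairs are independent, so there are no four distinct vertices for which all four of these instances vary. By the K\H ov\'ari--S\'os--Tur\'an theorem, there are $O(n^{3/2})$ bad pairs. On any other pair $uv$,
\[
\log|\Ch_M(uv)|\leq w(g(u),g(v))+w(g(v),g(u))+\begin{cases}1&\text{if $C$ varies on $uv$,}\\0&\text{otherwise.}\end{cases}
\]

Suppose $C$ varies on $uv$. Then there is no $u'\notin\{u,v\}$ with $g(u')=g(u)$. Otherwise, changing $G$ on $uv$ alone would give a member of $\calH$ in which $E(u,u')$ holds but $C(u,v)$ and $C(u',v)$ differ. So $g(u)$ and $g(v)$ each have at most two preimages. If $uv$ is not bad, they also lie in the same block, since $C\subseteq E'$.

Fix $k_0$. The blocks with $k<k_0$ contribute $O_{k_0}(1)$ pairs which are not bad and on which $C$ varies. By \eqref{coercive}, the other blocks contribute at most
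\[
\frac{n^2}2\sum_{k\geq k_0}y_k^2\leq\big(4Q(x)+4^{-k_0}\big)n^2
\]
such pairs. Altogether,
\[
\log\sub(M)\leq\big(80-6Q(x)+4^{-k_0}\big)n^2+O_{k_0}(n^{3/2}).
\]
Since $k_0$ is arbitrary, comparison with \eqref{lower} shows that $Q(x)\to0$ along every asymptotically extremal sequence. By \eqref{coercive} and the last sum in $Q$, it follows that $x_a\to2^{-k-1}/|A_k|$ for each $a\in A_k$.

So for each $k$, eventually every element of $A_k$ has at least three preimages, and $C$ does not vary on pairs from $g^{-1}(A_k)$. On this set, $C$ is defined in $M$ by the disjunction of the formulas $R_p(x;y)$ for which $p$ contains $C(x,y)$. This disjunction therefore has VC-dimension at least $k$. By the Sauer--Shelah lemma, a disjunction of boundedly many formulas of bounded VC-dimension has bounded VC-dimension. Hence the largest VC-dimension of a formula $R_p(x;y)$ tends to infinity.
\qed

\section{Concluding Remarks}

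Theorem \ref{derand} applies to any problem whose objective and constraints are given by a hereditary class and the statistics of $m$-sets, with $m\geq r$. For instance, in every hereditary class of graphs, each attainable vector of limiting three-vertex densities is attained by a $\{0,1\}$-valued graphon.

Our results leave open how much of the tameness survives for exactly extremal structures, where lower-order terms decide between the extremal limits.

\begin{question}
Let $\calF$ be a finite family of $3$-graphs. Is there always a $1$-ary sequence of exactly extremal $\calF$-free $3$-graphs?
\end{question}

The proof of Theorem \ref{half} starts from an arbitrary extremal limit, and so gives no quantitative information.

\begin{question}
Suppose $\calH$ is defined by finitely many forbidden substructures. Can the sequence in Theorem \ref{half}(2) be chosen so that the number of colors is bounded by a computable function of $\epsilon$?
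\end{question}

\end{document}
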